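\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\fj{\mathfrak{j}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\sT{\mathsf{T}}
\def\sM{\mathsf{M}}
\def\irr{\mathrm{irr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fun}{Fun}

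\begin{document}

\title[A short proof that $N(\Gamma,G)=N(\Gamma,\tilde G)$]
{A short proof of Langlands duality\\ for homomorphisms from finite subgroups of $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojima and Tachikawa conjectured that a finite subgroup $\Gamma$ of $SU(2)$ has equally many
conjugacy classes of homomorphisms to a compact simple Lie group and to its Langlands dual.
They also proposed a refinement involving the center, and proved several families of cases.
Jin and Wang recently proved both statements in general, treating the binary dihedral groups
and the exceptional $\Gamma$ separately.

We give a short proof of both statements, with one argument for all non-Abelian $\Gamma$ and all
Lie types. Irreducible homomorphisms are indexed by certain Weyl group orbits in an explicit finite
Abelian group, and Langlands duality replaces this group by its Pontryagin dual.
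\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A counting theorem}
Let $G$ be a connected compact Lie group with maximal torus $T=\ft/\Lambda$ and Weyl group $W$.
We view roots as linear forms on $\ft$ that are integral on $\Lambda$, and write $e(s)=e^{2\pi i s}$.
The Langlands dual $\tilde G$ has maximal torus $\ft^*/\Lambda^*$, and its roots are the coroots of $G$.
For a finite group $\Gamma$, write $N(\Gamma,G)$ for the number of $G$-conjugacy classes of
homomorphisms $\Gamma\to G$.

\begin{thm}\label{thm:basic}
For every finite subgroup $\Gamma\subset SU(2)$ and every connected compact Lie group $G$,
\[
N(\Gamma,G)=N(\Gamma,\tilde G).
\]
\end{thm}

The cyclic case goes back to Djokovi\'c \cite{Djo}. Kojima and Tachikawa \cite{KT} conjectured the
statement for simple $G$. Their main result establishes it for
\begin{itemize}
\item the pairs $(SU(n),PU(n))$ and $(Sp(n),SO(2n+1))$, with any $\Gamma$, and
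\item the pair $(PSp(n),Spin(2n+1))$, with $\Gamma$ binary tetrahedral, octahedral or icosahedral.
\end{itemize}
The general statement was first proved by Jin and Wang \cite{JW}. Our purpose is to give a simpler proof.

\subsection{A more refined theorem}
Let $Z\subset G$ be a finite central subgroup, and let $H=G/Z$ have maximal torus $\ft/\Lambda'$.
Then $Z=\Lambda'/\Lambda$, and its Pontryagin dual $Z^\wedge=\Lambda^*/\Lambda'^*$ is central in $\tilde H$.

\begin{defn}[\cite{KT}]
For each $w\in H^2(B\Gamma;Z)$, fix a central extension $\check\Gamma_w$ of $\Gamma$ by $Z$ of class $w$.
A \emph{$w$-twisted homomorphism} is a homomorphism $f:\check\Gamma_w\to G$ that is the identity on $Z$.
The complex vector space $V_Z(\Gamma,G)$ has as a basis the conjugacy classes $[f]$ of twisted
homomorphisms, for all $w$. A pair $(a,b)\in H^1(B\Gamma;Z)\times H^1(B\Gamma;Z^\wedge)$ acts on it by
\[
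[f]\mapsto \langle b\cup w,[S^3/\Gamma]\rangle\,[af],
\]
where the Poincar\'e pairing takes values in $U(1)$.
\end{defn}

\begin{thm}\label{thm:refined}
For all $\Gamma$, $G$ and $Z$ as above, there is a linear isomorphism
$V_Z(\Gamma,G)\to V_{Z^\wedge}(\Gamma,\tilde H)$ that carries the action of $(a,b)$ to the action of $(b,a)$.
\end{thm}

This is the refined conjecture of \cite{KT}. It is proved there for cyclic $\Gamma$, for
$(G,Z)=(SU(n),\bZ_n)$, and for $(G,Z)=(Sp(n),\bZ_2)$ with exceptional $\Gamma$.
The general case is again due to \cite{JW}.

\subsection{A Fourier transform}
We deduce both theorems from a statement about generators and relators.
The group $\Gamma$ has a presentation $\langle\gamma_1,\dots,\gamma_k\mid R_1,\dots,R_k\rangle$
of one of two kinds \cite{Cox}:
\begin{itemize}
\item If $\Gamma=\bZ_n$, then $k=1$ and $R_1=\gamma_1^n$.
\item If $\Gamma$ is non-Abelian, then $k=3$ and $R_i=\gamma_i^{p_i}(\gamma_1\gamma_2\gamma_3)^{-1}$, where
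\[
p_1=2,\qquad p_2,p_3\ge2,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1.
\]
Here $\gamma_1\gamma_2\gamma_3$ is the element $-1$ of $SU(2)$.
\end{itemize}

\begin{defn}
Let $S(G)$ be the set of conjugacy classes of tuples $g\in G^k$ for which
$c(g):=(R_1(g),\dots,R_k(g))$ lies in $Z^k$. For $a\in Z^k$ and $b\in (Z^\wedge)^k$, define operators
on the space $\Fun(S(G))$ of complex functions by
\[
(\sT_af)(g)=f(a^{-1}g),\qquad (\sM_bf)(g)=b(c(g))\,f(g).
\]
Define $S(\tilde H)$ and its operators in the same way, with $Z$ and $Z^\wedge$ exchanged.
\end{defn}

\begin{thm}\label{thm:fourier}
The sets $S(G)$ and $S(\tilde H)$ are finite, and there is a linear isomorphism
$\cF:\Fun(S(G))\to\Fun(S(\tilde H))$ with
\begin{equation}\label{eq:rules}
\cF\,\sT_a=\sM_a\,\cF,\qquad \cF\,\sM_b=\sT_b^{-1}\cF .
\end{equation}
\end{thm}

When $Z$ is trivial, $\#S(G)=N(\Gamma,G)$ and $\tilde H=\tilde G$, so Theorem~\ref{thm:basic} follows at once.
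A reader who wants only that theorem may put $\Lambda'=\Lambda$ and ignore $a$ and $b$ throughout.

\subsection{Background}
The conjectures come from the S-duality of four-dimensional $\mathcal N{=}4$ gauge theory on $S^3/\Gamma$.
For non-Abelian $\Gamma$, the proofs in \cite{KT} use the McKay correspondence, the modular
$S$-matrix of an affine Lie algebra, Stiefel--Whitney classes, and generating functions computed for each $\Gamma$.
That paper suggests that a discrete Fourier transform lies behind all cases.
Jin and Wang construct one, and the formulation \eqref{eq:rules} is theirs, up to the choice of presentation.
They handle binary dihedral groups by normal forms indexed by involutions of $W$ and a contraction of alcoves,
and they devote a second part of their paper to the three exceptional groups.

The proof below does not distinguish among the non-Abelian $\Gamma$. It uses neither their
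irreducible representations nor the classification of simple Lie algebras.
Beyond standard facts on compact groups and Riemann surfaces, it needs Grothendieck's
splitting theorem \cite{Gro} and Kostant's description of the principal $\mathfrak{sl}_2$ \cite{Kos}.
Both are stated where they are used.

\begin{rem}
Several steps have earlier sources. For the alternating group $A_5$, Lusztig
\cite[\S\S1.3--1.7]{Lus} gives the reduction to Levi subgroups (Lemma~\ref{lem:levi}), together with
Serre's dimension formula (Proposition~\ref{prop:triples}(a)) and the triples of classes that it singles out.
He settles the remaining case $E_8$ using characters of finite reductive groups.
For the binary icosahedral group in $E_8$, Proposition~\ref{prop:central} is contained in Frey's
classification \cite{Fre}. The passage between prescribed holonomies and holomorphic bundles is the method of
\cite{MS,AB}, and the uniqueness in Proposition~\ref{prop:triples}(c) also follows from the connectedness
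theorem for group-valued moment maps \cite{AMM}.
We have not compared Sec.~\ref{sec:triples} with the intermediate results in the second part of \cite{JW},
and claim no priority for it. Our contribution is the uniform argument of Sec.~\ref{sec:main}.
\end{rem}

\subsection{Organization of the paper}
\begin{itemize}
\item Sec.~\ref{sec:cyclic} proves Theorem~\ref{thm:fourier} for cyclic $\Gamma$. This is the model for what follows.
\item Sec.~\ref{sec:triples} shows that an irreducible homomorphism from a non-Abelian $\Gamma$
amounts to three conjugacy classes and a central element, subject to one dimension condition.
\item Sec.~\ref{sec:main} assembles these data into a finite Abelian group and proves
Theorem~\ref{thm:fourier} for non-Abelian $\Gamma$.
\item Sec.~\ref{sec:refined} deduces Theorem~\ref{thm:refined}.
\end{itemize}

\section{The case $\Gamma=\bZ_n$, arbitrary $G$}\label{sec:cyclic}

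Let $X$ and $\tilde X$ be finite Abelian groups with a perfect pairing $(x,y)\in U(1)$. The transform
\begin{equation}\label{eq:fourier}
\hat f(y)=\sum_{x\in X}(x,y)\,f(x)
\end{equation}
is an isomorphism from functions on $X$ to functions on $\tilde X$, with values in any complex vector space.
It turns translation by $x_0$ into multiplication by $(x_0,\cdot\,)$, and multiplication by $(\,\cdot\,,y_0)$
into translation by $-y_0$. It commutes with any group that acts on $X$ and $\tilde X$ and preserves the pairing.

\begin{proof}[Proof of Theorem~\ref{thm:fourier} for $\Gamma=\bZ_n$, following \cite{Djo,KT}]
Conjugating into a maximal torus gives $S(G)=X/W$ and $S(\tilde H)=\tilde X/W$, where
\[
X=\tfrac1n\Lambda'/\Lambda,\qquad \tilde X=\tfrac1n\Lambda^*/\Lambda'^* .
\]
The pairing $(\xi,\eta)=e(n\langle\xi,\eta\rangle)$ is perfect and $W$-invariant.
The operator $\sT_a$ is translation by $a\in Z\subset X$, and $\sM_b$ is multiplication by
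$(\,\cdot\,,b)$, where $b\in Z^\wedge\subset\tilde X$. The same holds on the dual side.
Take $\cF$ to be \eqref{eq:fourier}, restricted to $W$-invariant functions.
\end{proof}

\section{Properties of irreducible triples}\label{sec:triples}

In this section and the next, $\Gamma$ is non-Abelian. A triple in a connected compact group $L$ is
\emph{irreducible} if its centralizer has the same Lie algebra as the center of $L$.

\subsection{Triples in prescribed conjugacy classes}
The group
\[
\Delta=\Gamma/\{\pm1\}=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_i^{p_i}=\gamma_1\gamma_2\gamma_3=1\rangle
\]
acts on $\bP^1$. The quotient is a sphere with three branch points, and over the $i$-th lies a point $x_i$
with stabilizer $\langle\gamma_i\rangle$. For an equivariant holomorphic vector bundle $E$ on $\bP^1$,
put $h^j=\dim H^j(E)^\Delta$. If $E$ is equivariantly self-dual, then
\begin{equation}\label{eq:RR}
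h^0-h^1=\frac12\Bigl(\sum_{i=1}^3\dim E_{x_i}^{\gamma_i}-\rk E\Bigr).
\end{equation}
This is Riemann--Roch for the bundle of invariant sections on $\bP^1/\Delta$.
Indeed $\deg E=0$, so the degree of that bundle is minus the sum of the isotropy weights $s\in[0,1)$ at
$x_1,x_2,x_3$. Self-duality pairs each nonzero weight $s$ with $1-s$, so this sum is
$\frac12\sum_i(\rk E-\dim E_{x_i}^{\gamma_i})$.

We also use two standard facts about homomorphisms from a finite group to the complexification
$K_\bC$ of a compact group $K$. Each is conjugate to a homomorphism into $K$, unique up to $K$-conjugacy.
Two that are joined by a path of homomorphisms are conjugate \cite{Wei}.

\begin{prop}\label{prop:triples}
Let $K$ be a compact, connected, simply connected Lie group. For $i=1,2,3$, let $\cC_i\subset K$ be a conjugacy
class whose elements have central $p_i$-th power, and put
\[
\delta=\frac12\Bigl(\sum_{i=1}^3(\dim K-\dim\cC_i)-\dim K\Bigr).
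\]
Call $(g_1,g_2,g_3)\in\cC_1\times\cC_2\times\cC_3$ a \emph{solution} if $g_1g_2g_3=1$.
\begin{enumerate}
\item[(a)] The centralizer of any solution has dimension $\delta$.
\item[(b)] We have $\delta\ge0$, whether or not a solution exists.
\item[(c)] If $\delta=0$, there is exactly one solution up to conjugation.
\end{enumerate}
\end{prop}

\begin{proof}
A solution makes $\Delta$ act on the Lie algebra $\fk_\bC$, and (a) is \eqref{eq:RR} for
$E=\bP^1\times\fk_\bC$. We prove (b) and (c) in three steps.

\emph{Step 1: solutions as flat connections.}
Let $\Sigma$ be $\bP^1/\Delta$ with the branch points removed, and choose $\xi_i\in\fk$ with $\exp\xi_i\in\cC_i$.
Call a connection on $\Sigma\times K_\bC$ \emph{standard} if near the $i$-th puncture it equals
$d-\xi_i\,d\varphi/2\pi$, where $\varphi$ is the angular coordinate.
Pull such a connection back to the punctured $\bP^1$ and pass to the adjoint group of $K_\bC$.
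The local holonomies $\exp(p_i\xi_i)$ become trivial, so parallel frames extend the bundle across the punctures.
We obtain a smooth $\Delta$-equivariant principal bundle $P$ on $\bP^1$, the same for all standard
connections, on whose fiber at $x_i$ the element $\gamma_i$ acts by $\exp(\pm\xi_i)$.
Let $\cA$ be the complex affine space of $\Delta$-invariant connections on $P$.

Since $K_\bC$ and its adjoint group have the same Lie algebra, each $\nabla\in\cA$ descends to a connection on
$\Sigma\times K_\bC$. It differs from a standard one by a form that is smooth on $\bP^1$,
so its holonomy on a shrinking circle about the $i$-th puncture tends to $\exp\xi_i$.

Suppose $\nabla$ is flat. Its holonomies $g_i$ satisfy $g_1g_2g_3=1$, and each $g_i^{p_i}$ is central, of order
dividing that of the center of $K$. These relations define a finite central extension of $\Delta$,
independent of $\nabla$. In particular $g_i$ is semisimple, so its class is closed and contains $\exp\xi_i$.
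Hence $\nabla$ determines a solution up to conjugation.
Every solution arises in this way: its flat $K$-bundle on $\Sigma$ has frames near the punctures in which the
connection is standard, and these extend over $\Sigma$ because $K$ is simply connected.

\emph{Step 2: a connection with minimal $h^0$ has $h^1=0$.}
Each $\nabla\in\cA$ makes $P$ holomorphic, and \eqref{eq:RR} gives $h^0-h^1=\delta$ for $E=\ad P$.
Grothendieck's theorem \cite{Gro} says that a holomorphic principal bundle on $\bP^1$ with connected reductive
structure group is induced from $\cO(1)$ by a cocharacter $\lambda$.
Thus $E=\bigoplus_jE_j$, where $E_j$ is a sum of copies of $\cO(j)$, and $\lambda$ defines a holomorphic section of
$E$ whose adjoint action on $E_j$ is multiplication by $j$. Let $\sigma$ be the average of this section over $\Delta$.
The filtration $E_{\ge j}$ is canonical, hence $\Delta$-stable, so $\ad\sigma$ also preserves it and acts by $j$ on
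$E_{\ge j}/E_{>j}$. Therefore:
\begin{enumerate}
\item[(i)] $\ad\sigma$ is invertible on $H^1(E)$, because $H^1(E_0)=0$;
\item[(ii)] if $h^0=0$, then $\sigma=0$, so $\lambda=0$ and $P$ is holomorphically trivial.
\end{enumerate}

Choose $\nabla\in\cA$ with $h^0$ minimal, and let $\eta$ be an invariant $(0,1)$-form with values in $E$.
By semicontinuity and minimality, the kernel of $\bar\partial+s\ad\eta$ on invariant sections has constant
dimension for small $s$. So $\sigma$ extends to a smooth family with $\bar\partial\sigma_s+s[\eta,\sigma_s]=0$.
Differentiating at $s=0$ shows that $[\sigma,\eta]$ is $\bar\partial$-exact, and by (i) so is $\eta$.
Thus $h^1=0$ and $\delta=h^0\ge0$, which proves (b).

\emph{Step 3: the case $\delta=0$.}
By Step 2, the subset $\cA_0\subset\cA$ on which $h^0=0$ is nonempty. For $\nabla\in\cA_0$, (ii) gives a holomorphic
trivialization of $P$, unique up to a constant. Its product connection $\nabla'$ is therefore $\Delta$-invariant.
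It is flat, so a solution exists.

Any two solutions come from flat connections $\nabla_0,\nabla_1$, which lie in $\cA_0$ by (a).
On the complex line through them, the operators $\bar\partial$ on invariant sections form a holomorphic family
of Fredholm operators of index $0$. One of them is invertible, so all are outside a discrete set.
Hence a path in $\cA_0$ joins $\nabla_0$ to $\nabla_1$.
Along it $\nabla'$ varies continuously, because its parallel sections in $E$ form the space $H^0(E)$, of constant
dimension $\dim K$. At the endpoints $\nabla'=\nabla$, because $\bP^1$ is simply connected.
The two solutions are thus joined by a path of homomorphisms from a finite group, and so they are conjugate.
\end{proof}

\subsection{The image of $-1$}

\begin{prop}\label{prop:central}
Let $(g_1,g_2,g_3)$ be an irreducible triple in a connected compact group $L$, and put $z=g_1g_2g_3$.
If each $g_i^{p_i}z^{-1}$ is central, then $z$ is central.
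\end{prop}

\begin{proof}
We may divide by the center and assume that $L$ is adjoint. The triple is then a homomorphism from $\Gamma$ with
finite centralizer, $z^2=1$, and we must show that $z=1$.
Let $J$ be the identity component of the centralizer of $z$. A maximal torus containing $g_i$ contains
$z=g_i^{p_i}$, so it lies in $J$. Thus $J$ has full rank and contains the triple.
Its center centralizes the triple, so $J$ is semisimple. Let $r$ be its rank and $\fj$ its Lie algebra.
Let $d_1,\dots,d_r$ be the degrees of the basic invariant polynomials on $\fj$, and let $r_0$ be the number of even ones.

\emph{Step 1: $g_1$ negates a regular element of $\fj$.}
Let $g_0\in J$ act on each root space of $\fj_\bC$ by $(-1)^{\mathrm{height}}$, so that $g_0^2$ is central in $J$.
By \cite{Kos}, the principal $\mathfrak{sl}_2$ splits $\fj_\bC$ into irreducible modules of dimensions $2d_j-1$,
whose weights are twice the heights. Hence $\tr(g_0|\fj)=\sum_j(-1)^{d_j-1}=r-2r_0$.

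Lift $(g_1,g_2,g_3z^{-1})$ to a triple with product $1$ in the universal cover of $J$.
Its classes have $\delta=0$ by Proposition~\ref{prop:triples}(a).
Since $p_1=2$, we may replace the first class by that of a lift of $g_0$, and then $\delta\ge0$ by (b).
So $\dim\fj^{g_1}\le\dim\fj^{g_0}$. Both elements act on $\fj$ with square $1$, so
\begin{equation}\label{eq:trace}
\tr(g_1|\fj)\le r-2r_0 .
\end{equation}

Let $\fa$ be a maximal Abelian subspace of the $(-1)$-eigenspace of $g_1$ on $\fj$, and let $v\in\fa$ be generic.
The kernel of $\ad v$ is $\fa\oplus\fm$ with $\fm\subset\fj^{g_1}$.
On the orthogonal complement of this kernel, $\ad v$ exchanges the two eigenspaces of $g_1$. Hence
\[
\tr(g_1|\fj)=\dim\fm-\dim\fa=\dim\ker(\ad v)-2\dim\fa .
\]
Invariants of odd degree vanish on $\fa_\bC$, since $g_1$ acts there by $-1$.
The basic invariants have no common zero other than $0$ on a Cartan subalgebra, so the $r_0$ even ones have none
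on $\fa_\bC$. Therefore $\dim\fa\le r_0$. Now \eqref{eq:trace} gives $\dim\ker(\ad v)\le r$, so $v$ is regular in $\fj$.

\emph{Step 2: $z=1$.}
The centralizer of $v$ in $J$ is a maximal torus of both $J$ and $L$. Since $g_1$ negates $v$, it acts on this
torus as the longest element $w_0$ of the Weyl group $W_J$, for the chamber containing $v$.

Suppose $z\neq1$. Then $z$ acts by $-1$ on the root space of some root $\beta$ of $L$, which we may take
to be dominant for $J$. As $J$ is semisimple, the orbit $W_J\beta$ sums to zero, so it contains a root $\beta'$
whose inner product with $\beta$ is negative. If $\beta'\ne-\beta$, then $\beta+\beta'$ is a root.
It is trivial on $z$, so it is a root of $J$, and its reflection sends $\beta'$ to $-\beta$ because
$|\beta'|=|\beta|$. In either case $-\beta\in W_J\beta$. Since $-\beta$ is antidominant, $w_0\beta=-\beta$.

Thus $\Ad g_1$ preserves the subalgebra $\mathfrak{su}(2)\simeq\bR^3$ attached to $\beta$ and negates its coroot.
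A rotation of $\bR^3$ with eigenvalue $-1$ has square $1$. So $z=g_1^2$ acts trivially on this subalgebra,
contrary to the choice of $\beta$.
\end{proof}

\section{The case of non-Abelian $\Gamma$, arbitrary $G$}\label{sec:main}

\subsection{Reduction to irreducible triples}
A \emph{Levi subgroup} of $G$ is the centralizer of a torus. For a Levi subgroup $L\supset T$, let $\Phi$ be its root
system, $\Phi^+$ a positive system, and $W_L$ its Weyl group. The normalizer of $L$ in $G$, modulo $L$, is
\[
\Omega_L=\{w\in W: w\Phi^+=\Phi^+\}.
\]
Let $S^{\irr}(L)\subset S(L)$ consist of the classes of irreducible triples.

\begin{lem}\label{lem:levi}
We have $S(G)=\bigsqcup_L S^{\irr}(L)/\Omega_L$, with one $L$ from each conjugacy class of Levi subgroups.
\end{lem}

\begin{proof}
Let $g$ be a triple with centralizer $C$. A Levi subgroup $L$ contains $g$ as an irreducible triple exactly when
the identity component of its center is a maximal torus of $C$. So such $L$ exist, and any two are conjugate
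under $C$. Classes of triples $g$ therefore correspond bijectively to $G$-classes of pairs $(L,g)$ with $g$
irreducible in $L$.
\end{proof}

Passing from $\Phi$ to its coroots matches the classes of Levi subgroups $L\subset G$ with the classes of Levi
subgroups $\tilde L\subset\tilde H$, and preserves $W_L$ and $\Omega_L$.
It now suffices to construct an $\Omega_L$-equivariant isomorphism
\begin{equation}\label{eq:goal}
\Fun(S^{\irr}(L))\xrightarrow{\ \sim\ }\Fun(S^{\irr}(\tilde L))
\end{equation}
of finite-dimensional spaces that satisfies \eqref{eq:rules}. We fix $L$ from now on.

\subsection{A finite Abelian group}
Let $Q$ and $Q^\vee$ be the root and coroot lattices of $\Phi$. Then $\ft=\bR Q^\vee\oplus\fz$, where $\fz$ is the
common kernel of the roots in $\Phi$. Define
\begin{align*}
U&=\{(\xi_1,\xi_2,\xi_3;\zeta)\in\ft^4:\ \xi_1+\xi_2+\xi_3-\zeta\in\bR Q^\vee\},\\
Y&=\{(\xi;\zeta)\in U:\ p_i\xi_i-\zeta\in\Lambda'\text{ for all }i,\ \ \alpha(\zeta)\in\bZ\text{ for all }\alpha\in\Phi\},\\
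Y_0&=\{(\xi;\zeta)\in\Lambda^4:\ \xi_1+\xi_2+\xi_3-\zeta\in Q^\vee\},\\
X&=Y/Y_0 .
\end{align*}
The group $W_L^3$ acts on all of these, with the $i$-th factor moving only $\xi_i$.
For $Y$ and $Y_0$, this uses the fact that $w\mu-\mu\in Q^\vee$ whenever $w\in W_L$ and the roots of $L$ are integral on $\mu$.
The group $\Omega_L$ acts diagonally.
Define $\tilde U,\tilde Y,\tilde Y_0,\tilde X$ in the same way for $\tilde L$. That is, exchange roots with coroots and
replace $(\ft,\Lambda,\Lambda')$ by $(\ft^*,\Lambda'^*,\Lambda^*)$.

\begin{lem}\label{lem:dual}
The groups $X$ and $\tilde X$ are finite. The form
\[
B\bigl((\xi;\zeta),(\eta;\theta)\bigr)=\sum_{i=1}^3p_i\langle\xi_i,\eta_i\rangle-\langle\zeta,\theta\rangle
\]
induces a perfect pairing $(x,y)=e(B(x,y))$ between them, invariant under $W_L^3$ and $\Omega_L$.
\end{lem}

\begin{proof}
The annihilator of $\tilde U$ in $\ft^4$ consists of the vectors $(\zeta/p_1,\zeta/p_2,\zeta/p_3;\zeta)$ with
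$\zeta\in\fz$. It meets $U$ only in $0$, because $\sum1/p_i\ne1$. So $B$ is perfect on $U\times\tilde U$.

The subgroups $Y_0\subset U$ and $\tilde Y_0\subset\tilde U$ are lattices of full rank.
An element of $\tilde Y_0$ has the form $(\eta;\sum\eta_i+\kappa)$ with arbitrary $\eta_i\in\Lambda'^*$ and $\kappa\in Q$, and
\begin{equation}\label{eq:B}
B\Bigl((\xi;\zeta),\bigl(\eta;\textstyle\sum\eta_i+\kappa\bigr)\Bigr)
=\sum_i\langle p_i\xi_i-\zeta,\eta_i\rangle-\langle\zeta,\kappa\rangle .
\end{equation}
Hence $Y$ is the dual lattice of $\tilde Y_0$. By symmetry $\tilde Y$ is the dual lattice of $Y_0$.
So $Y/Y_0$ and $\tilde Y/\tilde Y_0$ are finite and dual to each other. The invariance is clear from the formula for $B$.
\end{proof}

For $a\in Z^3$, choose lifts $\dot a_i\in\Lambda'$ and put $x_a=(\dot a_1,\dot a_2,\dot a_3;\sum\dot a_i)\in X$.
Define $y_b\in\tilde X$ for $b\in(Z^\wedge)^3$ in the same way. For $x=(\xi;\zeta)\in X$, put
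\[
\nu(x)=\#\{(i,\alpha):\ 1\le i\le3,\ \alpha\in\Phi^+,\ \alpha(\xi_i)\in\bZ\},
\qquad d=\#\Phi^+-\rk\Phi .
\]

\begin{lem}\label{lem:param}
We have $\nu(x)\ge d$ for all $x\in X$, and there is an $\Omega_L$-equivariant bijection
\[
S^{\irr}(L)\simeq\{x\in X:\nu(x)=d\}/W_L^3 .
\]
Under it, $\sT_a$ is translation by $x_a$, and $\sM_b$ is multiplication by $(\,\cdot\,,y_b)$.
\end{lem}

\begin{proof}
The universal cover of $L$ is $K\times\fz$, with $K$ compact and simply connected.
Its conjugacy classes are indexed by $\ft/(W_L\ltimes Q^\vee)$, and the kernel of the covering is $\Lambda/Q^\vee$.

Take a class in $S^{\irr}(L)$ and lift its three elements to the cover. The lifts are conjugate to elements $\exp\xi_i$.
By Proposition~\ref{prop:central} their product is central, so it is $\exp\zeta$ with all $\alpha(\zeta)\in\bZ$.
Comparing $\fz$-components gives $(\xi;\zeta)\in U$. The value of $R_i$ in $L$ is $\exp(p_i\xi_i-\zeta)$ and lies in $Z$,
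so $(\xi;\zeta)\in Y$.

The three classes and the product determine $(\xi;\zeta)$ exactly up to $W_L^3$ and $(Q^\vee)^4$.
Changing the lifts adds $(\mu;\sum\mu_i)$ with $\mu\in\Lambda^3$, and these vectors together with $(Q^\vee)^4$
generate $Y_0$. We thus obtain a map $S^{\irr}(L)\to X/W_L^3$.

Conversely, let $x=(\xi;\zeta)\in Y$, and look for triples in the cover with classes $\exp\xi_i$ and product $\exp\zeta$.
Their $\fz$-components are prescribed, and have the right sum because $x\in U$.
Their $K$-components are governed by Proposition~\ref{prop:triples}, applied to the classes of the $K$-components of
$\exp\xi_1$, $\exp\xi_2$ and $\exp(\xi_3-\zeta)$. For these classes,
\[
2\delta=\bigl(3\rk\Phi+2\nu(x)\bigr)-\bigl(\rk\Phi+2\#\Phi^+\bigr)=2(\nu(x)-d).
\]
So $\nu(x)\ge d$. Up to conjugation there is exactly one irreducible triple if $\nu(x)=d$, and there is none otherwise.
This proves that the map is a bijection onto the stated set.

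Equivariance and the description of $\sT_a$ are immediate from the construction.
The description of $\sM_b$ is the identity \eqref{eq:B} with $\kappa=0$ and with $\eta_i\in\Lambda^*$ lifting $b_i$.
\end{proof}

\subsection{The proof of the basic theorem}
The Fourier transform need not respect the support condition $\nu(x)=d$.
We therefore replace that condition by a symmetry, using the Weyl denominator.

\begin{defn}
Let $\cV$ be the space of maps $f$ from $X$ to the complex homogeneous polynomials of degree $d$ in
$u=(u_1,u_2,u_3)\in\ft^3$ such that
\[
f(wx)(wu)=\det(w)\,f(x)(u)\qquad\text{for all }w\in W_L^3 .
\]
The group $\Omega_L$ acts on $\cV$ by moving both $x$ and $u$. Define $\tilde\cV$ in the same way for $\tilde L$.
\end{defn}

\begin{lem}\label{lem:denominator}
There is an $\Omega_L$-equivariant isomorphism $\Fun(S^{\irr}(L))\simeq\cV$ under which $\sT_a$ is translation by $x_a$
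and $\sM_b$ is multiplication by $(\,\cdot\,,y_b)$.
\end{lem}

\begin{proof}
Let $\varrho$ be half the sum of $\Phi^+$. For $x=(\xi;\zeta)\in Y$, let $D(x)$ be the term of degree $d$ in the Taylor
expansion at $u=0$ of
\begin{equation}\label{eq:D}
e(\varrho(\zeta))\prod_{i=1}^3\prod_{\alpha\in\Phi^+}\sin\bigl(\pi\alpha(\xi_i+u_i)\bigr).
\end{equation}
Add $(\mu;\sum\mu_i+\kappa)$ to $x$, with $\mu_i\in\Lambda'$ and $\kappa\in Q^\vee$.
The exponential and the product of sines are each multiplied by $(-1)^{2\varrho(\mu_1+\mu_2+\mu_3)}$,
so \eqref{eq:D} is unchanged. Hence $D$ is defined on $X$ and is invariant under translation by $x_a$.
The expression \eqref{eq:D} is alternating under $W_L^3$ and invariant under $\Omega_L$, so $D$ is an
$\Omega_L$-invariant element of $\cV$. It vanishes at $u=0$ to order exactly $\nu(x)\ge d$.
So $D(x)\neq0$ if and only if $\nu(x)=d$.

Now let $f\in\cV$. If $\alpha(\xi_i)\in\bZ$, the reflection in $\alpha$ in the $i$-th factor fixes $x\in X$.
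The polynomial $f(x)$ is then odd under this reflection, so it is divisible by $\alpha(u_i)$.
This gives $\nu(x)$ pairwise non-proportional linear factors of a polynomial of degree $d$.
Therefore $f(x)=0$ if $\nu(x)>d$, and $f(x)$ is a scalar multiple of $D(x)$ if $\nu(x)=d$.
The scalar is constant on $W_L^3$-orbits.
By Lemma~\ref{lem:param}, multiplication by $D$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fourier} and \ref{thm:basic}]
The integer $d$ is the same for $L$ and $\tilde L$. Identify polynomials on $\ft^3$ with polynomials on $(\ft^*)^3$
through a $W$-invariant inner product. By Lemma~\ref{lem:dual}, the transform \eqref{eq:fourier} is an
$\Omega_L$-equivariant isomorphism $\cV\to\tilde\cV$.
By Lemma~\ref{lem:denominator} for $L$ and $\tilde L$, it gives \eqref{eq:goal} and satisfies \eqref{eq:rules}.
Taking $\Omega_L$-invariants and summing over $L$, as in Lemma~\ref{lem:levi}, proves Theorem~\ref{thm:fourier}.
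Theorem~\ref{thm:basic} is the equality of dimensions when $Z$ is trivial.
\end{proof}

\section{The proof of the refined theorem}\label{sec:refined}

It remains to express cohomology in terms of relators. Here $\Gamma$ is any finite subgroup of $SU(2)$.
Let $A$ be the matrix of exponent sums of the $\gamma_j$ in the $R_i$. It is $(n)$ or $(p_i\delta_{ij}-1)$, so it is symmetric.
Consequently its actions on $Z^k$ and $(Z^\wedge)^k$ are dual to each other, and their images have the same order $m$.
Their kernels are $H^1(B\Gamma;Z)$ and $H^1(B\Gamma;Z^\wedge)$.

For $w\in H^2(B\Gamma;Z)$, lift the generators to $\check\Gamma_w$ and evaluate the relators to obtain $c\in Z^k$.
As the lifts vary, $c$ runs through one coset of $AZ^k$.

\begin{lem}\label{lem:dictionary}
This gives a bijection $H^2(B\Gamma;Z)\to Z^k/AZ^k$. If $c$ lies in the coset of $w$, the $w$-twisted homomorphisms
correspond to the tuples $g$ with $c(g)=c$, and
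\[
\langle b\cup w,[S^3/\Gamma]\rangle=b(c)^{\pm1}\qquad\text{for all }b\in H^1(B\Gamma;Z^\wedge).
\]
The sign depends only on orientation conventions.
\end{lem}

\begin{proof}
The group $\check\Gamma_w$ is presented by the central subgroup $Z$, the lifted generators, and the relations $R_i=c_i$.
This proves injectivity and the description of twisted homomorphisms. Surjectivity follows by counting, since
Poincar\'e duality and the symmetry of $A$ give
\[
\#H^2(B\Gamma;Z)=\#H^1(B\Gamma;Z^\wedge)=\#(Z^k/AZ^k).
\]

There is a link $\ell_1\cup\dots\cup\ell_k$ in $S^3/\Gamma$ such that $\ell_i$ represents $\gamma_i$ and has meridian $R_i$.
For cyclic $\Gamma$, take the image of the unit circle in an eigenline. Its complement has fundamental group
$\langle\gamma_1\rangle\simeq\bZ$.
For non-Abelian $\Gamma$, the manifold $S^3/\Gamma$ is the unit tangent bundle of the orbifold $\bP^1/\Delta$, and we take
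the three exceptional fibers. Here $\gamma_i$ is the tangent lift of a small loop about the $i$-th branch point, and
$\gamma_1\gamma_2\gamma_3$ is the generic fiber. The complement has fundamental group
$\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3\text{ central}\rangle$.

In both cases the lifted generators split the extension over the complement, and the splitting sends the $i$-th meridian
to $c_i$. So $w$ is Poincar\'e dual to $\pm\sum_ic_i[\ell_i]$. Evaluating $b$ on this cycle gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
For $a\in H^1(B\Gamma;Z)$ and $b\in H^1(B\Gamma;Z^\wedge)$, put
\[
\tau(a,b)=\tr(\sT_a\sM_b)=\sum_{g\in S(G),\ ag=g}b(c(g)),
\]
and define $\tilde\tau(b,a)$ in the same way for $\tilde H$. By Lemma~\ref{lem:dictionary}, the trace of $(a,b)$ on
$V_Z(\Gamma,G)$ is $\tau(a,b^{\pm1})/m$, and the trace of $(b,a)$ on $V_{Z^\wedge}(\Gamma,\tilde H)$ is
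$\tilde\tau(b,a^{\pm1})/m$.

Theorem~\ref{thm:fourier} gives $\tau(a,b)=\tilde\tau(b^{-1},a)$. A permutation and its inverse have the same fixed
points, so $\tau$ and $\tilde\tau$ are unchanged when their first argument is inverted.
By the identity just stated, they are then also unchanged when their second argument is inverted.
The signs are therefore immaterial, and the two representations have the same character.
\end{proof}

\begin{thebibliography}{AMM98}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983) 523--615.

\bibitem[AMM98]{AMM}
A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued moment maps},
J. Differential Geom. \textbf{48} (1998) 445--495.

\bibitem[Cox40]{Cox}
H.~S.~M. Coxeter, \emph{The binary polyhedral groups, and other generalizations of the quaternion group},
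Duke Math. J. \textbf{7} (1940) 367--379.

\bibitem[Djo85]{Djo}
D.~{\v Z}. Djokovi\'c, \emph{On conjugacy classes of elements of finite order in complex semisimple Lie groups},
J. Pure Appl. Algebra \textbf{35} (1985) 1--13.

\bibitem[Fre98]{Fre}
D.~D. Frey, \emph{Conjugacy of $\mathrm{Alt}_5$ and $\mathrm{SL}(2,5)$ subgroups of $E_8(\bC)$},
Mem. Amer. Math. Soc. \textbf{133} (1998), no.~634.

\bibitem[Gro57]{Gro}
A.~Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann},
Amer. J. Math. \textbf{79} (1957) 121--138.

\bibitem[JW26]{JW}
B.~Jin and Z.~Wang, \emph{Spectral reciprocity for reductive groups}, arXiv:2611.34633.

\bibitem[Kos59]{Kos}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group},
Amer. J. Math. \textbf{81} (1959) 973--1032.

\bibitem[KT25]{KT}
Y.~Kojima and Y.~Tachikawa, \emph{On homomorphisms from finite subgroups of $SU(2)$ to Langlands dual pairs of groups},
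arXiv:2505.01253.

\bibitem[Lus03]{Lus}
G.~Lusztig, \emph{Homomorphisms of the alternating group $A_5$ into reductive groups},
J. Algebra \textbf{260} (2003) 298--322, arXiv:math/0202111.

\bibitem[MS80]{MS}
V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures},
Math. Ann. \textbf{248} (1980) 205--239.

\bibitem[Wei64]{Wei}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964) 149--157.

\end{thebibliography}

\end{document}
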